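\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\m}{{\mathsf m}}
\newcommand{\NN}[1]{\left\|#1\right\|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Boltzmann-Dirac-Benney equation in all Gevrey classes]{Semiconductor Boltzmann-Dirac-Benney equation in all Gevrey classes:\\ global existence vs.~ill-posedness}
\author{Claude}
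\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ultracold fermions in an optical lattice are modeled by
\[
\pa_t f+\na_p\epsilon\cdot\na_x f-U\na_x n_f\cdot\na_p f=\gamma n_f(1-\eta n_f)(\F_f-f),\qquad x,p\in\T^d,
\]
with a cosine band $\epsilon$ and a BGK operator that conserves mass and energy. The force loses one derivative, and the known solutions are analytic and local in time. For every $d\ge2$ we determine exactly which Fermi--Dirac equilibria $F_\lambda=(\eta+e^{-\lambda_0-\lambda_1\epsilon})^{-1}$ have a well-posed Cauchy problem in Gevrey classes. If $\lambda_1\neq0$ and $U\lambda_1\int F_\lambda(1-\eta F_\lambda)dp<1$, then small perturbations of any Gevrey order yield unique global solutions, which converge exponentially to equilibrium. At all other equilibria the equation is ill-posed in every Gevrey class of order greater than one. We also obtain local well-posedness for large data close to stable local equilibria.

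The main step is a linear estimate with a logarithmic loss. Saddle points of the velocity make the density response unbounded. We show that its Hermitian part stays bounded, by transference from a Hilbert transform along a curve in a nilpotent Lie group.
\end{abstract}

\maketitle

\section{Introduction}

Fermionic atoms held in an optical lattice realize the Hubbard model with adjustable parameters, and their transport can be observed directly. Schneider et al.~\cite{SHR12} compared such measurements with a Boltzmann equation. It has two features which make its analysis difficult. The momenta range over a Brillouin zone, so the velocity is a bounded function with critical points. In addition, the atoms interact only when they share a lattice site, so the mean-field potential is as rough as the density.

We study this equation in the form given by Braukhoff \cite{Bra19},
\begin{equation}\label{be}
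\pa_t f+u(p)\cdot\na_x f-U\na_x n_f\cdot\na_p f=Q(f):=\gamma n_f(1-\eta n_f)(\F_f-f),
\end{equation}
for $x,p\in\T^d=\R^d/\mathbb Z^d$. The parameters satisfy $U\ne0$, $\eta>0$, $\gamma\ge0$, $\epsilon_0>0$, and
\[
\epsilon(p)=-2\epsilon_0\sum_{i=1}^d\cos(2\pi p_i),\qquad u=\na_p\epsilon,\qquad (n_f,E_f)=\int_{\T^d}(1,\epsilon)f\,dp.
\]
At each $(t,x)$, the function $\F_f$ is the Fermi--Dirac distribution
\[
F_\lambda(p)=\big(\eta+e^{-\lambda_0-\lambda_1\epsilon(p)}\big)^{-1}
\]
whose moments are $(n_f,E_f)$. It depends analytically on these moments and on $p$ \cite[Appendix A]{Bra19}. Every constant $\lambda\in\R^2$ gives a steady state. Its inverse temperature $-\lambda_1$ may have either sign.

For $u(p)=p\in\R^d$ and $Q=0$, equation \eqref{be} becomes the Vlasov--Dirac--Benney equation. That equation has local analytic solutions \cite{JaNo11} and is ill-posed near unstable profiles \cite{BaNo12,HaNg16,Bar20}. Near stable profiles it is locally well-posed in Sobolev spaces. This was shown by Bardos and Besse \cite{BaBe13} for one-bump profiles in one dimension, and by Han-Kwan and Rousset \cite{HaRo16} in every dimension under a Penrose condition. A recent one-dimensional symmetrization of a related quasineutral system is given in \cite{BiGr26}.

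The method of \cite{HaRo16} does not carry over to the lattice. It rests on an averaging lemma which gains a full derivative, and this gain fails at the critical points of $p\mapsto\xi\cdot u(p)$. Moreover, for $U\lambda_1<0$ the collisionless linearized equation has undamped waves (zero sound), so the Penrose condition fails as well.

For \eqref{be} itself, Braukhoff \cite{Bra19} constructed local analytic solutions. He also proved ill-posedness in Sobolev spaces at $F_\lambda$ whenever
\[
\kappa(\lambda):=U\lambda_1\int_{\T^d}F_\lambda(1-\eta F_\lambda)\,dp
\]
exceeds $1$, and asked whether this condition is necessary. In \cite{Bra20} he obtained global solutions for small analytic perturbations on $\R^d$ after replacing $Q$ by fast relaxation to a fixed equilibrium. That operator conserves neither mass nor energy.

\subsection*{Focus of this article}

We solve \eqref{be} globally in time, for every $\gamma>0$ and without analyticity. For $s>1$ let
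\[
\NN{g}_{G^s}:=\sup_{\alpha\in\mathbb N_0^{2d}}\frac{\|\pa_{x,p}^\alpha g\|_{L^2(\T^{2d})}}{(|\alpha|!)^s}.
\]
Every Gevrey function belongs to some $G^s$. A \emph{solution of class $s$} is a smooth solution with values in $(0,\eta^{-1})$ which satisfies $\|\pa^\alpha_{x,p}f(t)\|_{L^2}\le C^{1+|\alpha|}(|\alpha|!)^s$ locally uniformly in $t$. Uniqueness always refers to arbitrary initial time intervals.

\begin{theorem}\label{thm.global}
Let $d\ge1$, $\gamma>0$, and let $\lambda\in\R^2$ satisfy
\begin{equation}\label{stable}
\lambda_1\ne0\qquad\text{and}\qquad\kappa(\lambda)<1.
\end{equation}
There is $c_0>0$ such that for all $1<s<s'<\infty$ and $k\in\mathbb N$ there are $\delta_0,C>0$ with the following property. If $\NN{f_0-F_\lambda}_{G^s}\le\delta_0$, then \eqref{be} has a unique solution of class $s'$ on $[0,\infty)$ with $f(0)=f_0$, and
\[
\NN{f(t)-F_{\lambda^\infty}}_{C^k}\le Ce^{-c_0t}\NN{f_0-F_\lambda}_{G^s}.
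\]
Here $F_{\lambda^\infty}$ is the equilibrium with the same mass $\int n_f\,dx$ and energy $\int(E_f+\frac U2n_f^2)dx$ as $f_0$. For all $T>0$ and $\theta\in(0,1)$, two such solutions satisfy
\begin{equation}\label{holder}
\sup_{0\le t\le T}\NN{f^1(t)-f^2(t)}_{C^k}\le C_{T,\theta}\NN{f^1_0-f^2_0}_{L^2}^\theta .
\end{equation}
\end{theorem}

The second theorem shows that \eqref{stable} is sharp.

\begin{theorem}\label{thm.ill}
Let $\gamma\ge0$. Assume that $\kappa(\lambda)\ge1$, or that $\lambda_1=0$ and $d\ge2$. Let $s>1$ and $\delta_0,\theta>0$. Then there are a spatially homogeneous solution $\bar f$, times $t_k\to0$ and solutions $f^k$ on $[0,t_k]$, all analytic in $(x,p)$ and with initial data within $\delta_0$ of $F_\lambda$ in $G^s$, such that
\[
\lim_{k\to\infty}\frac{\|f^k(t_k)-\bar f(t_k)\|_{L^2}}{\|f^k(0)-\bar f(0)\|_{G^s}^\theta}=\infty .
\]
\end{theorem}

Call \eqref{be} \emph{well-posed at $F_\lambda$ in $G^s$} if the data in some $G^s$-ball around $F_\lambda$ have unique solutions of some class $s'$ on a common interval $[0,T]$, and the solution map is H\"older continuous from this ball to $C([0,T];L^2)$. The two theorems give a complete classification.

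\begin{corollary}\label{cor}
Let $d\ge2$, $\gamma>0$ and $s>1$. Equation \eqref{be} is well-posed at $F_\lambda$ in $G^s$ if and only if \eqref{stable} holds. In that case it is globally well-posed there.
\end{corollary}

\begin{remark}
This answers the question of \cite{Bra19} in the Gevrey scale. Besides $\kappa>1$ there are exactly two ill-posed cases, the borderline $\kappa=1$ and infinite temperature. We do not decide the case $d=1$, $\lambda_1=0$. The radius $\delta_0$ in Theorem \ref{thm.global} depends on $s$, and we make no claim for data of finite regularity.
\end{remark}

For short times, neither collisions nor closeness to a global equilibrium are needed.

\begin{theorem}\label{thm.local}
Let $d\ge1$, $\gamma\ge0$ and $1<s<s'<\infty$. Let $\lambda:\T^d\to\R^2$ belong to $G^s$ and satisfy \eqref{stable} at every point. There are $\delta_0,T>0$ such that every $f_0$ with $\|f_0-F_{\lambda(\cdot)}\|_{G^s}\le\delta_0$ has a unique solution of class $s'$ on $[0,T]$. These solutions satisfy \eqref{holder}.
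\end{theorem}

Let us describe the idea. We sort density waves $e^{i(\tau t+\xi\cdot x)}$ by their phase velocity $\tau/|\xi|$. Waves whose phase velocity is not small include zero sound and the resonances with the fastest particles. For these we perturb the quadratic free energy into a symmetrizer. A slow wave resonates only with particles for which $\xi\cdot u$ is small, and there every critical point of $\xi\cdot u$ is a saddle. A saddle contributes a term like $i\log(|\xi|/(\mu+i\tau))$ to the density response, where $\mu$ is the Laplace variable. This term is unbounded, but its real part is bounded. Along curved characteristics the real part turns into a singular integral of Fourier integral operators. We bound it for $|\xi|\le\mu^N$, with $N$ arbitrary, and this is why every Gevrey order is reached. The remaining factor $\log\mu$ is absorbed by letting the Gevrey order increase slightly in time.

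\section{Gevrey norms}\label{sec.norms}

Norms with a time-dependent radius were used in \cite{MoVi11,Bra19}. Here the order varies as well. We write $\NN{\cdot}_T$ for the norm of $L^2((0,T)\times\T^{2d})$. All constants may depend on $d,U,\gamma,\eta,\epsilon_0$.

\begin{definition}\label{def.norms}
Fix $1<s<s_1<s'$, a number $\nu\in(0,1]$, and $a,c\ge0$ with $a(d+4)\le c/4$. Let $s(t)\in[s_1,s']$ be smooth and nondecreasing. Put
\[
M_m(t):=(m!)^{s(t)}e^{(am-c)t},\qquad D:=(\na_x,\nu\na_p).
\]
For an integer $\bar m\ge2d+6$ and a smooth function $g$ on $[0,T]\times\T^{2d}$, let
\begin{gather*}
A_m(g):=\max_{|\alpha|=m}\NN{\frac{D^\alpha g}{M_m}}_T,\qquad A(g):=\max_{m\le\bar m}A_m(g),\\
B(g):=\max_{|\alpha|\le\bar m-d-2}\NN{\frac{D^\alpha g}{M_{|\alpha|+d+2}}}_{L^\infty}.
\end{gather*}
For time-independent $\phi$ we set $|\phi|_*:=\sup_\alpha2^{|\alpha|}\|\pa^\alpha\phi\|_{L^\infty}/((|\alpha|-1)_+!)^{s_1}$. This is finite for all Gevrey functions of order $s$.
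\end{definition}

The constants in this section do not depend on $T$, $\bar m$ or the function $s(\cdot)$.

\begin{lemma}\label{lem.prod}
Let $|\alpha|=m\le\bar m$ and $Z:=A(g_1)B(g_2)+B(g_1)A(g_2)$.
\begin{enumerate}
\item[(a)] $A(g_1g_2)\le CZ$ and $B(g_1g_2)\le CB(g_1)B(g_2)$.
\item[(b)] The sum $\mathcal C=\sum_{0<\alpha'<\alpha}\binom\alpha{\alpha'}D^{\alpha'}D_ig_1\,D^{\alpha-\alpha'}D_lg_2$ satisfies $\|e^{3ct/4}\mathcal C/M_m\|_T\le CmZ$.
\item[(c)] $A(\phi g)\le2|\phi|_*A(g)$, $B(\phi g)\le2|\phi|_*B(g)$, and $\|[D^\alpha,\phi]D_ig/M_m\|_T\le m|\phi|_*A(g)$. If $\phi$ depends only on $p$, the last bound improves by the factor $\nu$.
\item[(d)] $B(g)\le C(\NN{g(0)}_{G^s}+A(g)+A'(g))$, where $A'(g):=\max_{|\alpha|<\bar m}\|D^\alpha\pa_tg/M_{|\alpha|+1}\|_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $M_m$ is nondecreasing in $m$. For $0\le j\le m/2$ and $k\ge0$ we have $\binom mj\ge2^j$ and $(m-j+k)!/(m+k)!\le(m-j)!/m!$. Hence
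\begin{equation}\label{key}
\binom mjM_{j+d+4}M_{m-j+k}\le(j+d+4)^{(d+4)s'}2^{-(s-1)j}e^{-3ct/4}M_{m+k},
\end{equation}
and the coefficient on the right is summable in $j$. In the Leibniz formula we use $\sum_{|\alpha'|=j}\binom\alpha{\alpha'}=\binom mj$ and estimate the factor with fewer derivatives in $L^\infty$. This gives (a). For (b) we use $\binom mj\le m\binom m{j-1}$ and \eqref{key} with $j-1$ in place of $j$. Part (c) follows in the same way from $\binom mj(j!)^{s_1}M_{m-j+k}\le M_{m+k}$, which holds for all $j\le m$.

For (d), let $m<\bar m$ and $y(t)=\|D^\alpha g(t)\|_{L^2}/M_{m+1}(t)$. Then
\[
(y^2)'\le2y\|D^\alpha\pa_tg\|_{L^2}/M_{m+1}+2cy^2 .
\]
We integrate in time and use $H^{d+1}(\T^{2d})\subset L^\infty$.
\end{proof}

\begin{lemma}\label{lem.BGK}
Let $\lambda:\T^d\to\R^2$ belong to $G^s$ and let $F=F_{\lambda(\cdot)}$. If $B(g)$ is sufficiently small, then $A(Q(F+g))\le CA(g)$.
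\end{lemma}

\begin{proof}
Expanding in the moments gives $\F_{F+g}-F=\sum_{i+j\ge1}q_{ij}(x,p)n_g^iE_g^j$. By the Cauchy estimates, $q_{ij}$ is the composition of the Gevrey map $(x,p)\mapsto(n_F(x),E_F(x),p)$ with a function that is holomorphic and bounded by $C^{i+j}$ on a fixed complex neighborhood of its range. Hence $|q_{ij}|_*\le C^{i+j}$. By Lemma \ref{lem.prod}, the corresponding term has $A$-norm at most $C^{i+j}B(g)^{i+j-1}A(g)$ and $B$-norm at most $(CB(g))^{i+j}$. So the series converges in both norms. The collision frequency is a polynomial in $n_g$ with Gevrey coefficients, and we apply Lemma \ref{lem.prod} once more.
\end{proof}

\section{Linear estimate with a logarithmic loss}\label{sec.linear}

Fix an even function $\chi\in C_c^\infty(\R^d;[0,1])$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Let $J_R=\chi(-i\na_x/R)$ and $J_\infty=1$. Given real coefficients $\beta(x,p)$, $V(t,x)$ and $\psi(t,x,p)\in\R^d$, we set
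\begin{equation}\label{defL}
\begin{aligned}
X&:=\pa_t+u\cdot\na_x-\na_xV\cdot\na_p,\\
\LL g&:=Xg-\beta u\cdot\na_xJ_Rn_g-\psi\cdot\na_xJ_\Lambda J_Rn_g .
\end{aligned}
\end{equation}
For $R=\Lambda=\infty$, $V=Un_f$, $\beta u=U\na_pF_\lambda$ and $\psi=U\na_p(f-F_\lambda)$, this is the linearization at $f$ of the left-hand side of \eqref{be}. We write $[b]:=\sup_t\|b(t)\|_{C^5_{x,p}}$. Norms in $C^K$ include time derivatives.

\begin{theorem}\label{thm.lin}
For each $N\in\mathbb N$ there is $K\in\mathbb N$ such that for each $L\ge1$ there are $\delta,\mu_0,C>0$ with the following property. Let $T>0$, and let the coefficients be smooth on $[0,T]\times\T^{2d}$ with $\|\psi\|_{C^K}\le L$ and
\begin{equation}\label{hyp}
\|\beta\|_{C^K},\|V\|_{C^K}\le L,\qquad|\beta|\ge\frac1L,\qquad\int_{\T^d}\beta\,dp\le1-\frac1L,\qquad[\psi]\le\delta .
\end{equation}
Let $\mu\in C^1([0,T])$ satisfy $\mu\ge\mu_0$ and $|\mu'|\le\mu$, and put $\Gamma(t)=\int_0^t\mu$. If $1\le R\le\infty$ and $1\le\Lambda\le\min\mu^N$, then every smooth $g$ satisfies
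\[
\NN{e^{-\Gamma}g}_T\le C\NN{\frac{\log\mu}{\mu}e^{-\Gamma}\LL g}_T+C\NN{g(0)}_{H^1}.
\]
\end{theorem}

We first prove a resolvent estimate. Until the proof of the theorem, $\mu$ is a large constant, and $V,\psi$ are defined for all $t\in\R$ and vanish outside an interval of length $3$. We assume \eqref{hyp} and $\|\psi\|_{C^K}\le L'$. The coefficients stay periodic in $x$, but $g$ belongs to $H^1(\R\times\R^d\times\T^d)$. Norms and scalar products are those of $L^2$. The variables dual to $z=(t,x)$ and $p$ are $\zeta=(\tau,\xi)$ and $q$.

We shall choose a small number $r$, then $\delta$, both depending only on $N$ and $L$, and finally $\mu_0$. Constants $C$ depend only on $N$ and $L$. Constants $C'$ and $\mu_0$ may also depend on $r$ and $L'$.

Put
\[
S=(\mu+\LL)g,\qquad\tilde n=J_Rn_g,\qquad\tilde g=g-\beta\tilde n,\qquad S_1=S-(X\beta)\tilde n .
\]
Then
\begin{equation}\label{eq.tilde}
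(\mu+X)\tilde g=-\beta(\mu+\pa_t)\tilde n+\psi\cdot\na_xJ_\Lambda\tilde n+S_1 .
\end{equation}
Since $J_R\ge J_R^2$, we have
\begin{equation}\label{pos}
\re\langle\tilde g,\tilde n\rangle\ge L^{-1}\NN{\tilde n}^2,\qquad\text{and hence}\qquad\NN g\le C\NN{\tilde g}.
\end{equation}
We also use the quadratic free energy $\mathcal Q(g):=\langle\beta^{-1}g,g\rangle-\langle J_Rn_g,n_g\rangle$; compare \cite{BaBe13,Bra20}. It has the sign of $\beta$, and
\begin{equation}\label{coercive}
|\mathcal Q(g)|\ge L^{-2}\NN g^2 .
\end{equation}
This is clear for $\beta<0$. For $\beta>0$ it follows from $|n_g|^2\le\int\beta\,dp\int\beta^{-1}|g|^2dp$.

Call a locally Lipschitz function $\m$ of $k=(\tau,\xi,q)\neq0$ \emph{admissible} if $|\m|+|k||\na\m|\le C'$. Let $b$ be a component of $u$, $\beta u$, $\na V$ or $\psi$. Then the Fourier transforms of $b$ and $\na b$ are finite measures. Since $k_j\m(k)$ is Lipschitz, the operator
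\begin{equation}\label{comm}
[\m(-i\pa),b]\pa_j=[\m(-i\pa)\pa_j,b]-\m(-i\pa)(\pa_jb)
\end{equation}
has norm at most $C'$. So the same holds for $[\m(-i\pa),X]$ and $[\m(-i\pa),\LL]$.

The slow waves are those with frequencies in
\[
\Sigma:=\big\{(\tau,\xi):|\tau|\le r|\xi|,\ \mu/r\le|\xi|\le2\mu^N\big\}.
\]

\begin{lemma}\label{lem.fast}
Let $r\in(0,1)$, and let $\delta/r$ be sufficiently small. If the Fourier transform of $n_g$ vanishes on $\Sigma$, then $\mu\NN g\le C\NN S$.
\end{lemma}

\begin{proof}
The vector-valued multiplier
\[
\m(\tau,\xi,q)=\chi(\xi/\Lambda)\frac{\tau\xi}{\max\{\tau^2,r^2|\xi|^2,|q|^2\}}
\]
is admissible, uniformly in $\Lambda$, and $|\m|\le1/r$. We have $\tau\m(\tau,\xi,0)=\chi(\xi/\Lambda)\xi$ if $|\tau|\ge r|\xi|$ or $|\xi|\ge2\mu^N$. At the other points outside $\Sigma$, the two sides differ by at most $|\xi|\le\mu/r$. The operator $\mathcal P=\frac12(\psi\cdot\m(-i\pa)+\m(-i\pa)\cdot\psi)$ is self-adjoint, and $\|\mathcal P\|\le C\delta/r$. By \eqref{comm}, equation \eqref{eq.tilde} becomes
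\begin{gather*}
(\mu+X)\tilde g+(\beta-\mathcal P)(\mu+\pa_t)\tilde n=S_2,\\
\NN{S_2}\le\NN S+(C\delta\mu/r+C')\NN g .
\end{gather*}
Let $W=(\beta-\mathcal P)^{-1}$. Then $\|W-\beta^{-1}\|\le C\delta/r$, and $[X,W]=-W[X,\beta-\mathcal P]W$ has norm at most $C'$. We take the real part of the scalar product with $W\tilde g$. Since $X$ is skew-adjoint, $|\re\langle X\tilde g,W\tilde g\rangle|\le C'\NN g^2$. Moreover,
\[
\re\langle\pa_t\tilde n,\tilde g\rangle=0,\qquad\langle\beta^{-1}\tilde g,\tilde g\rangle+\re\langle\tilde n,\tilde g\rangle=\mathcal Q(g).
\]
Thus $\mu|\mathcal Q(g)|\le C\NN S\NN g+(C\delta\mu/r+C')\NN g^2$, and \eqref{coercive} gives the claim.
\end{proof}

For slow waves we derive a closed equation for the density, as in \cite{HaRo16}. The next proposition takes the place of the averaging lemma used there.

\begin{proposition}\label{prop.slow}
There is $r_0\in(0,\frac14)$, depending only on $d$ and $\epsilon_0$, with the following property. Let $|\omega|=1$, $\frac12\mu^{-N}\le h\le(3\mu)^{-1}$ and $\ell=\log(1/(h\mu))$. Let $n\in L^2(\R^{1+d})$ have Fourier support in $\{|h\zeta-(0,\omega)|\le r_0\}$. Let $b(z,p)$ and $\m(\zeta)$ be real and bounded in $C^K$, and put $\m_h=\m(-ih\pa_z)$. Then, for large $\mu$,
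\begin{gather}
\NN{(\mu\pm X)^{-1}(bn)}\le C_b(h\ell/\mu)^{1/2}\NN n,\label{smoothing}\\
\Big|\re\Big\langle\frac ih(\mu+X)^{-1}(b\,\m_hn),n\Big\rangle\Big|\le\big(C[b]\sup|\m|+o(1)\big)\NN n^2 .\label{hermitian}
\end{gather}
Here $C_b$ depends on $N$, $L$ and $\|b\|_{C^K}$. The term $o(1)$ tends to zero as $\mu\to\infty$, at a rate depending only on these quantities and $\|\m\|_{C^K}$.
\end{proposition}

The proof is given in the appendix.

\begin{lemma}\label{lem.slow}
Let $r$ and $\delta$ be sufficiently small, $|\omega|=1$ and $\frac12\mu^{-N}\le h\le r/\mu$. If $n_g$ has Fourier support in $\{|h\zeta-(0,\omega)|\le4r\}$, then $\mu\NN g\le C'\log\mu\,\NN S$.
\end{lemma}

\begin{proof}
By the support condition, $\pa_t\tilde n$ has the form $\frac ih\m_h\tilde n$ with $\m$ real and $|\m|\le5r$. Each $\pa_{x_j}J_\Lambda\tilde n$ has this form with $|\m|\le2$. The $C^K$ norms of these symbols are bounded in terms of $r$.

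We apply $(\mu+X)^{-1}$ to \eqref{eq.tilde} and pair the result with $\tilde n$. For the terms just described we use \eqref{hermitian}. For $\mu\beta\tilde n$ we use \eqref{smoothing} with $b=\beta$, and for $\langle S_1,(\mu-X)^{-1}\tilde n\rangle$ we use it with $b=1$. Together with \eqref{pos}, this yields
\[
L^{-1}\NN{\tilde n}^2\le C\big(r+\delta+(h\mu\ell)^{1/2}+o(1)\big)\NN{\tilde n}^2+C(h\ell/\mu)^{1/2}\NN{S_1}\NN{\tilde n}.
\]
Since $h\mu\ell\le r\log(1/r)$, the first term can be absorbed. Hence $\NN{\tilde n}\le C(h\ell/\mu)^{1/2}\NN{S_1}$. Now \eqref{eq.tilde} and \eqref{smoothing} give
\[
\NN{\tilde g}\le\mu^{-1}\NN{S_1}+C'(h\ell/\mu)^{1/2}h^{-1}\NN{\tilde n}\le C'\frac\ell\mu\NN{S_1}.
\]
We conclude by \eqref{pos}, $\ell\le N\log\mu$ and $\NN{S_1}\le\NN S+C\NN g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lin}]
{\bf Step 1: the resolvent estimate.} Fix $r$ and $\delta$ so that both lemmas apply. Cover $\Sigma\times\{0\}$ by at most $C'\log\mu$ balls with centers $(0,\xi_l,0)\in\Sigma\times\{0\}$ and radii $3r|\xi_l|$, such that the concentric balls of radii $4r|\xi_l|$ have bounded overlap. Let $\theta_l$ be a standard cutoff which equals $1$ on the smaller ball and is supported in the larger one. Put $\theta_0=\prod_{l\ge1}(1-\theta_l)$. The multipliers $\m_l=\theta_l(\sum_j\theta_j^2)^{-1/2}$ are admissible.

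Lemma \ref{lem.fast} applies to $\m_0(-i\pa)g$, and Lemma \ref{lem.slow} applies to the other pieces with $h=1/|\xi_l|$. Summing the squares gives
\[
\mu^2\NN g^2\le C'(\log\mu)^2\big(\NN S^2+\log\mu\NN g^2\big).
\]
So for large $\mu$,
\begin{equation}\label{resolvent}
\mu\NN g\le C'\log\mu\,\NN{(\mu+\LL)g}.
\end{equation}
Let $\varphi(x)$ be a Schwartz function with $\|\varphi\|_{L^2}=1$ and Fourier support in the unit ball. Then $g\mapsto\varphi g$ is an isometry from $L^2(\T^d_x)$ into $L^2(\R^d_x)$. The multipliers in \eqref{defL} are uniformly Lipschitz, so $\NN{\LL(\varphi g)-\varphi\LL g}\le C\NN g$. Therefore \eqref{resolvent} also holds for $g\in H^1(\R\times\T^{2d})$.

{\bf Step 2: short intervals.} Now let the coefficients be as in the theorem. We may assume $R<\infty$, since $R=\infty$ follows in the limit. Let $I=[t_0,t_1]\subset[0,T]$ have length at most $1$, let $g(t_0)=0$, and let $\mu$ be constant.

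We extend $V$ and $\psi$ beyond $I$ by their Taylor polynomials in $t$ at the endpoints. We cut off $V$ at distance $1$ from $I$, and $\psi$ at distance $\delta$. If the exponent $K$ of the theorem is twice that of Step 1, the extensions satisfy \eqref{hyp} with $CL$ and $C\delta$ in place of $L$ and $\delta$, and $L'$ depends only on $N,L,\delta$. As the smallness required in Step 1 does not depend on $L'$, Step 1 applies for small $\delta$.

We extend $g$ by zero for $t<t_0$, and by the solution of $\LL g=0$ for $t>t_1$. This solution exists because $\LL$ is a bounded perturbation of $X$. For $t>t_1+1$ we have $V=\psi=0$. Evaluating $\mathcal Q$ at fixed time and integrating by parts, we find there $|\frac d{dt}\mathcal Q(\pa^\alpha_{x,p}g)|\le C\|g(t)\|_{H^1}^2$ for $|\alpha|\le1$. Hence $e^{-\mu t}g\in H^1(\R\times\T^{2d})$ for large $\mu$, and \eqref{resolvent} gives
\begin{equation}\label{short}
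\|e^{-\mu t}g\|_{L^2(I\times\T^{2d})}\le C\frac{\log\mu}\mu\|e^{-\mu t}\LL g\|_{L^2(I\times\T^{2d})}.
\end{equation}

{\bf Step 3: variable $\mu$.} By subtracting $g(0)$ we may assume $g(0)=0$. Choose $\vartheta\in C_c^\infty(-1,1)$ with $\sum_j\vartheta(\cdot-j)^2=1$, and let $\vartheta_j(t)=\vartheta(\int_0^t\mu^{1/2}-j)$. Then $|\vartheta_j'|\le C\mu^{1/2}$. Since $|\mu'|\le\mu$, the function $\vartheta_j$ is supported in an interval of length $O(\mu^{-1/2})$. On this interval $\mu$ varies by a bounded factor, and $\Gamma$ differs from one of its tangents by $O(1)$. We apply \eqref{short} to each $\vartheta_jg$ and sum the squares. The terms $\vartheta_j'g$ are absorbed because $\mu^{-1/2}\log\mu$ is small.
\end{proof}

\section{Well-posedness in Gevrey norms}\label{sec.wp}

We construct solutions as limits of solutions of
\begin{equation}\label{beR}
\pa_tf+u\cdot\na_xf-U\na_xJ_Rn_f\cdot\na_pf=Q(f),\qquad f(0)=f_0 .
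\end{equation}
Let $F=F_{\lambda(\cdot)}$ be as in Theorem \ref{thm.local}, where $\lambda$ may be constant. Put
\[
g=f-F,\qquad w=F(1-\eta F),\qquad\beta=U\lambda_1w .
\]
Then $U\na_pF=\beta u$, and by \eqref{stable} the function $\beta$ satisfies \eqref{hyp} for some $L$.

For $R<\infty$, all spatial derivatives of the force are bounded in terms of $\|f\|_{L^2}$. The usual iteration along characteristics therefore gives a smooth local solution of \eqref{beR}. By the energy and Moser inequalities, it persists as long as $\|g\|_{L^\infty}$ stays small. We need bounds which do not depend on $R$.

\subsection{Linearized equation}

Let $\lambda$ be constant and $\gamma>0$. The derivative of $f\mapsto\F_f$ at $F$ is the projection $P$ onto $\operatorname{span}\{w,\epsilon w\}$ which preserves $n$ and $E$. With $\bar\gamma=\gamma n_F(1-\eta n_F)$ and $P^\perp=1-P$, the linearization of \eqref{beR} is
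\begin{equation}\label{lin0}
\pa_tg+u\cdot\na_x(g-\beta J_Rn_g)=-\bar\gamma P^\perp g .
\end{equation}

\begin{lemma}\label{lem.decay}
There are $c,C>0$, independent of $R$ and locally uniform in $\lambda$ subject to \eqref{stable}, such that solutions of \eqref{lin0} with $\int n_g\,dx=\int E_g\,dx=0$ satisfy $\|g(t)\|_{L^2}\le Ce^{-2ct}\|g(0)\|_{L^2}$.
\end{lemma}

\begin{proof}
We use hypocoercivity as in \cite{DMS15}. The zero Fourier mode decays at the rate $\bar\gamma$. For a mode $\xi\in2\pi\mathbb Z^d\setminus\{0\}$, let $j=\chi(\xi/R)$ and equip $L^2(\T^d_p)$ with
\[
(g_1,g_2)=\int w^{-1}g_1\bar g_2\,dp-U\lambda_1j\,n_{g_1}\bar n_{g_2}.
\]
As in \eqref{coercive}, the corresponding norm $|\cdot|$ is equivalent to the usual one. The projection $P$ is orthogonal, and $\mathsf Tg=\frac{\xi}{|\xi|}\cdot u\,(g-\beta jn_g)$ is bounded and self-adjoint. By parity $P\mathsf TP=0$. Since $\kappa j<1$, the operator $\mathsf T$ is injective, so $|\mathsf TPg|^2\ge2c_1|Pg|^2$ for some $c_1>0$. By compactness, $c_1$ is uniform in $\xi/|\xi|$ and $j\in[0,1]$.

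The equation reads $g'=-i|\xi|\mathsf Tg-\bar\gamma P^\perp g$. Thus $\frac d{dt}|g|^2=-2\bar\gamma|P^\perp g|^2$, and
\begin{align*}
\frac1{|\xi|}\frac d{dt}\re(i\mathsf TPg,g)&\le|P\mathsf TP^\perp g|^2-\re(\mathsf TPg,\mathsf Tg)+C|Pg||P^\perp g|\\
&\le-c_1|Pg|^2+C|P^\perp g|^2 .
\end{align*}
Adding a small multiple of this inequality to the preceding identity gives exponential decay, uniformly in $\xi$.
\end{proof}

\subsection{Nonlinear equation}

Let $N=\lceil2s'\rceil+1$, and let $K$ be given by Theorem \ref{thm.lin}. We use the norms of Definition \ref{def.norms} with
\begin{equation}\label{choice.a}
a(K+k+d+4)\le c/4,\qquad a\le1,
\end{equation}
where $k$ is the integer in Theorem \ref{thm.global}. The integer $\bar m\ge2R+1$ is larger than all fixed orders of differentiation below, and no constant depends on it. We abbreviate $A=A(g)$, $B=B(g)$ and $\varrho=\|g(0)\|_{G^s}$.

With $V_0=UJ_Rn_F$ and $S_0=\na V_0\cdot\na_pF-u\cdot\na_xF$, equation \eqref{beR} becomes
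\begin{equation}\label{eq.g}
\pa_tg+u\cdot\na_xg-\na V_0\cdot\na_pg-\beta u\cdot\na J_Rn_g-U\na J_Rn_g\cdot\na_pg=Q(F+g)+S_0 .
\end{equation}
For constant $\lambda$, both $\na V_0$ and $S_0$ vanish.

\begin{lemma}\label{lem.apriori}
There are $\delta_1,L,C>0$, independent of $T$, $R$ and $s(\cdot)$, such that the following holds if $B\le\delta_1$. The coefficients $\beta$, $V=UJ_Rn_f$ and $\psi=U\na_pg$ satisfy the hypotheses of Theorem \ref{thm.lin}, and
\begin{equation}\label{BbyA}
B\le C(\varrho+A+A(S_0)).
\end{equation}
For $1\le|\alpha|=m\le\bar m$ and $\Lambda=m^{2s'}$ we have $\LL D^\alpha g=\mathcal R_1+\mathcal R_2+\mathcal R_3$ with
\[
\NN{\frac{\mathcal R_1}{M_m}}_T\le CmA,\qquad\NN{\frac{e^{ct/2}\mathcal R_2}{M_m}}_T\le CmAB,\qquad\NN{\frac{\mathcal R_3}{M_m}}_T\le CA+A(S_0).
\]
If $\lambda$ is constant, then $\mathcal R_1=0$ when $D^\alpha$ contains no $p$-derivative. For all $\alpha$ the first bound then improves to $C_*\nu mA$, where $C_*$ does not depend on $\nu$.
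\end{lemma}

\begin{proof}
The operators $J_R$ are uniformly bounded on $L^2$ and $L^\infty$. By \eqref{choice.a},
\begin{equation}\label{lowdecay}
\|g(t)\|_{C^{K+k+1}_{x,p}}\le CBe^{-3ct/4}.
\end{equation}
Equation \eqref{eq.g} converts time derivatives into derivatives in $(x,p)$. This gives $L$, and then $[\psi]\le\delta$ for small $\delta_1$. Applying Lemmas \ref{lem.prod} and \ref{lem.BGK} to \eqref{eq.g}, and using $mM_m\le M_{m+1}$, we get $A'(g)\le CA+A(S_0)$. Lemma \ref{lem.prod}(d) now gives \eqref{BbyA}.

Next we apply $D^\alpha$ to \eqref{eq.g} and note that $D^\alpha n_g=n_{D^\alpha g}$. Let $\mathcal R_1$ collect the commutators of $D^\alpha$ with $u$, $\na V_0$ and $\beta u$, and let $\mathcal R_3=D^\alpha(Q(F+g)+S_0)$. These terms are covered by Lemma \ref{lem.prod}(c) and Lemma \ref{lem.BGK}. What remains is
\[
\mathcal R_2=U\sum_{0<\alpha'<\alpha}\binom\alpha{\alpha'}D^{\alpha'}\na J_Rn_g\cdot D^{\alpha-\alpha'}\na_pg+\psi\cdot\na(1-J_\Lambda)J_RD^\alpha n_g .
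\]
The sum is covered by Lemma \ref{lem.prod}(b). The last term vanishes for $m\ge\bar m-1$, because then $\Lambda\ge2R$. For the other $m$, its $L^2$ norm at time $t$ is at most $CBe^{-3ct/4}\Lambda^{-1}\|\Delta_xD^\alpha g\|_{L^2}$. We conclude by $M_{m+2}\le C\Lambda e^{2at}M_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.global}: existence and decay]
Equation \eqref{beR} conserves $\int n_f\,dx$ and $\int(E_f+\frac U2n_fJ_Rn_f)dx$. Let $F$ be the constant equilibrium for which these quantities have the same values as for $f_0$. It is close to $F_\lambda$, and $\varrho\le C\|f_0-F_\lambda\|_{G^s}$. At all times,
\begin{equation}\label{cons}
\int n_g\,dx=0,\qquad\int E_g\,dx=-\frac U2\int n_gJ_Rn_g\,dx .
\end{equation}
We take $c$ from Lemma \ref{lem.decay}, then $a>0$ as in \eqref{choice.a}, then $\nu\le a/(8C_*)$. We set
\[
s(t)=s'-(s'-s_1)e^{-at}.
\]
Assume that the solution exists on $[0,T]$ with $B\le\delta_1$.

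{\bf High derivatives.} Let $|\alpha|=m$ and
\[
\mu=M_m'/M_m=am-c+a(s'-s_1)e^{-at}\log m!\,.
\]
If $m\ge m_0$ and $m_0$ is large, then
\[
\mu\ge\frac{am}2\ge\mu_0,\qquad|\mu'|\le\mu,\qquad m^{2s'}\le\mu^N,\qquad\frac{\log\mu}\mu\le\frac Cm\min\{\log m,e^{at}\}.
\]
If $D^\alpha$ contains no $p$-derivative, Theorem \ref{thm.lin} and Lemma \ref{lem.apriori} give
\[
\|D^\alpha g/M_m\|_T\le C\varrho+CAB+C\frac{\log m}mA .
\]
Here we used $(m+1)!^s\le C\,m!^{s_1}$ for the initial value. Otherwise $n_{D^\alpha g}=0$, so $\LL D^\alpha g=XD^\alpha g$. The $L^2$ estimate for $X$ then gives
\[
\|D^\alpha g/M_m\|_T\le C\varrho+\frac2{am}\|\LL D^\alpha g/M_m\|_T\le C\varrho+\frac14A+CAB+\frac CmA .
\]
We fix $m_0$ large and decrease $\delta_1$. Then $A_m\le C\varrho+\frac12A$ for $m_0\le m\le\bar m$.

{\bf Low derivatives.} The function $g$ solves \eqref{lin0} with a source term. By \eqref{lowdecay}, the $L^2$ norm of this source is at most $C\|g\|_{C^1}^2\le CB^2e^{-3ct/2}$. By \eqref{cons}, the component $P\int g\,dx$ obeys the same bound. Lemma \ref{lem.decay} and Duhamel's formula yield $\|g(t)\|_{L^2}\le C(\varrho+B^2)e^{-3ct/2}$. Hence $A_0\le C(\varrho+B^2)$. The exponent $am-c$ is affine in $m$. So for $m<m_0$, interpolation and H\"older's inequality give
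\[
A_m\le CA_0^{1-m/m_0}A_{m_0}^{m/m_0}\le CA_0+\tfrac12A .
\]

{\bf Conclusion.} We have shown $A\le C(\varrho+B^2)$, and \eqref{BbyA} gives $B\le C(\varrho+B^2)$. The quantity $B$ is continuous in $T$ and is at most $C\varrho$ for $T=0$. For small $\delta_0$, the solution of \eqref{beR} is therefore global, and $B\le2C\varrho$ for all $T$ and $\bar m$. Thus
\[
\|D^\alpha g(t)\|_{L^\infty}\le2C\varrho\,M_{|\alpha|+d+2}(t)\qquad\text{for all }\alpha\text{ and }t\ge0,
\]
uniformly in $R$. As $R\to\infty$ we have $F\to F_{\lambda^\infty}$. By the Arzel\`a--Ascoli theorem, a subsequence of the solutions converges to a solution of \eqref{be} of class $s'$. Estimate \eqref{lowdecay} gives the decay with $c_0=3c/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.local}: existence]
We take $a=c=0$, $\nu=1$ and $s(t)=s_1+\Theta t$, where $\Theta\ge1$ and $T\le(s'-s_1)/\Theta$. Then $A(S_0)\le C\sqrt T$. Assume $B\le\delta_1$. For $m\ge m_0(\Theta)$, Theorem \ref{thm.lin} applies with $\mu=\Theta\log m!$, and $\mu^{-1}\log\mu\le4/(\Theta m)$. Lemma \ref{lem.apriori} gives
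\[
A_m\le C(\varrho+\sqrt T)+CA/\Theta,
\]
with $C$ independent of $\Theta$. We fix $\Theta\ge2C$. For $m<m_0$, the definitions give $A_m\le C(m_0)\sqrt T\,B$. By \eqref{BbyA}, it follows that $B\le C(\varrho+\sqrt T)\le\delta_1/2$ when $\delta_0$ and $T$ are small. We conclude by continuity and compactness as before.
\end{proof}

\begin{proof}[Proof of uniqueness and of \eqref{holder}]
Let $f^1,f^2$ be two of the solutions constructed above, and let $g=f^2-f^1$. In \eqref{defL} we take $R=\infty$, $V=Un_{f^2}$, $\beta u=U\na_pF_\lambda$ and $\psi=U\na_p(f^1-F_\lambda)$. We let $\mu$ be constant and $\Lambda=\mu^N$. Then
\[
\LL g=Q(f^2)-Q(f^1)+\psi\cdot\na(1-J_\Lambda)n_g .
\]
The collision terms are bounded by $C\|g\|_{L^2}$ and are absorbed for large $\mu$. Since $g$ is of class $s'$, the last term is bounded by $C\exp(-\Lambda^{1/s'}/C)$. Theorem \ref{thm.lin} gives
\[
\NN g_T\le Ce^{\mu T}\big(\|g(0)\|_{H^1}+e^{-\mu^2/C}\big)\qquad\text{for all }\mu\ge\mu_1 .
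\]
If $g(0)=0$, we let $\mu\to\infty$ and find $g=0$. Otherwise we choose $\mu=\mu_1+|C\log\|g(0)\|_{H^1}|^{1/2}$ and obtain $\NN g_T\le C_\theta\|g(0)\|_{H^1}^\theta$ for every $\theta<1$. Each derivative of $g$ in $(t,x,p)$ is uniformly bounded on $[0,T]$, so interpolation gives \eqref{holder}.

Finally, let $f^2$ be any solution of class $s'$ which agrees with $f^1$ up to a time $t_*\ge0$. By continuity, the hypotheses of Theorem \ref{thm.lin} persist slightly beyond $t_*$. The same argument shows that the two solutions agree there too.
\end{proof}

\section{Ill-posedness at the remaining equilibria}\label{sec.ill}

We first find unstable homogeneous profiles arbitrarily close to $F_\lambda$. Then we turn their growing modes into analytic solutions. This second step follows the strategy of M\'etivier \cite{Met05} and of Han-Kwan and Nguyen \cite{HaNg16}. It has to allow for a background which is not stationary.

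\subsection{Linearized equation}

For a real analytic profile $f_*(p)$ and $\xi\in\R^d$, let $v=\xi\cdot u$, $b=U\xi\cdot\na f_*$ and
\[
\mathcal D(z)=1-\int_{\T^d}\frac{b}{v-z}\,dp,\qquad\mathcal M\phi=-i(v\phi-b\,n_\phi).
\]
A direct computation gives
\begin{equation}\label{res}
(i\mathcal M-z)^{-1}\phi=\frac\phi{v-z}+\frac{b}{(v-z)\mathcal D(z)}\int_{\T^d}\frac\phi{v-z}\,dp .
\end{equation}
Every non-real zero of $\mathcal D$ is an isolated eigenvalue of $i\mathcal M$, with eigenfunction $b/(v-z)$.

\begin{lemma}\label{lem.unstable}
Under the assumptions of Theorem \ref{thm.ill}, there are analytic profiles $f_*$ arbitrarily close to $F_\lambda$ in $G^s$ such that $\mathcal D$ has a non-real zero for some $\xi\in2\pi\mathbb Z^d$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to find $\xi\in\mathbb Q^d$. Let $\varrho>0$ be small. If $\kappa\ge1$, take $f_*=(1+\varrho)F_\lambda$ and $\xi=(1,0,\dots,0)$. By parity,
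\[
\mathcal D(iy)=1-(1+\varrho)\int_{\T^d}\frac{\beta v^2}{v^2+y^2}\,dp .
\]
This is negative for small $y>0$ and positive for large $y$.

Now let $\lambda_1=0$ and $d\ge2$, so that $F_\lambda$ is constant. Write $\mathsf s_j=\sin(2\pi p_j)$ and $u_0=4\pi\epsilon_0$. For a real polynomial $q$ and $\im z>0$, let
\[
\Psi(z)=\int_0^1\frac{q(\mathsf s_2)}{\sqrt{z-\mathsf s_2}}\,dp_2 .
\]
The equation $\Psi(i)=0$ imposes two real linear conditions on $q$. So it has a solution $q\ne0$ of degree at most two. The expansion of $\Psi$ at infinity determines all moments $\int q(\mathsf s_2)\mathsf s_2^j\,dp_2$, so $\Psi\not\equiv0$. We take
\[
f_*=F_\lambda-\frac\varrho{2\pi}\cos(2\pi p_1)q(\mathsf s_2),\qquad\xi=(1,r,0,\dots,0).
\]
The term $\pa_{p_2}f_*$ is odd under $p_1\mapsto\frac12-p_1$ and does not contribute to $\mathcal D$. Integrating in $p_1$, we obtain
\[
\mathcal D\big(u_0(1+rz)\big)=1-\frac{U\varrho}{u_0}\int_0^1q(\mathsf s_2)\Big(1-\frac y{\sqrt{y-1}\sqrt{y+1}}\Big)dp_2,\qquad y=1+r(z-\mathsf s_2).
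\]
Hence $\sqrt{2r}\,\mathcal D(u_0(1+rz))\to U\varrho u_0^{-1}\Psi(z)$ as $r\downarrow0$, locally uniformly in $\im z>0$. Hurwitz's theorem gives a zero near $z=i$ for every small rational $r>0$.
\end{proof}

\subsection{Nonlinear equation}

\begin{proof}[Proof of Theorem \ref{thm.ill}]
Take $f_*$ and $\xi$ from Lemma \ref{lem.unstable}, with $0<f_*<\eta^{-1}$ and $\|f_*-F_\lambda\|_{G^s}\le\delta_0/2$. The homogeneous solution with datum $f_*$ is
\[
\bar f(t)=\F_{f_*}+e^{-\gamma n_{f_*}(1-\eta n_{f_*})t}(f_*-\F_{f_*}).
\]
The zeros of $\mathcal D$ form a bounded set which is symmetric about the real axis. Let $\Omega>0$ be their largest imaginary part, and let $\phi_*$ be a corresponding eigenfunction. Choose $0<\iota<\theta\Omega/9$ so small that $\mathcal M$, acting on $L^2(\T^d)$, has no spectrum with real part in $(\Omega-2\iota,\Omega)$.

Let $\mathcal X_\rho$ be the algebra of bounded holomorphic periodic functions on $\{|\im p|<\rho\}$. Choose $\rho_0\le1$ so that $|\im v|\le\Omega/2$ on the strip of width $2\rho_0$, and so that $f_*$ and the equilibria near $\F_{f_*}$ are holomorphic there. Integrating \eqref{res} over the boundary of a rectangle gives
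\begin{equation}\label{group}
\|e^{\tau\mathcal M}\|_{\mathcal X_\rho\to\mathcal X_\rho}\le Ce^{(\Omega+\iota)|\tau|},\qquad\tau\in\R,\quad0<\rho\le\rho_0 .
\end{equation}

For large $k\in\mathbb N$ we look for $f^k=\bar f(t)+\phi(\tau,y,p)$, where $\tau=kt$, $y=k\xi\cdot x$ and $0\le\tau\le\tau_k:=k/\log k$. The equation for $\phi$ is
\[
\pa_\tau\phi-\mathcal G_k(\tau)\phi=U\pa_yn_\phi\,\xi\cdot\na_p\phi+\frac1k\sum_{i\ge2}Q_i(\phi,\dots,\phi).
\]
On the Fourier mode $e^{ily}$, the linear part $\mathcal G_k$ equals $l\mathcal M+O((|l|+1)/\log k)$, both in $\mathcal X_\rho$ and in $L^2$. The $Q_i$ are the Taylor coefficients of $Q$ at $\bar f$. They have norm at most $C^i$ with respect to the algebra norm $\|\phi\|_\rho=\sum_l\|\hat\phi(l)\|_{\mathcal X_\rho}$. By \eqref{group} and Gronwall's lemma, for large $k$ and all $j\ge1$, the propagator of $\mathcal G_k$ on the modes $|l|\le j$ has norm at most $Ce^{j(\Omega+2\iota)(\tau-\tau')}$.

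{\bf Upper bound.} We expand $\phi=\sum_{j\ge1}\varepsilon^j\phi_j$, with $\phi_1(0)=2\re(e^{iy}\phi_*)$ and $\phi_j(0)=0$ for $j\ge2$. Then $\phi_j$ contains only modes $|l|\le j$. We claim that
\begin{equation}\label{ind}
\|\phi_j(\tau)\|_\rho\le\frac{a_j}j\,e^{j(\Omega+3\iota)\tau}(\rho_0-\rho)^{1-j},\qquad0<\rho<\rho_0,
\end{equation}
where $a_1=C$ and $a_j=\sum_{i\ge2}C^i\sum_{j_1+\dots+j_i=j}a_{j_1}\cdots a_{j_i}$.

If \eqref{ind} holds for an index $j$, then the Cauchy estimate with the radius $\rho+(\rho_0-\rho)/(j+1)$ gives $\|\na_p\phi_j\|_\rho\le Ca_je^{j(\Omega+3\iota)\tau}(\rho_0-\rho)^{-j}$. Also $\|\pa_y\phi_j\|_\rho\le j\|\phi_j\|_\rho$. So if \eqref{ind} holds for all indices below $j$, the source term for $\phi_j$ contains at most $j-1$ factors $(\rho_0-\rho)^{-1}$. Duhamel's formula gains the factor $C/(j\iota)$, which proves \eqref{ind}.

The generating function $\mathsf a(z)=\sum a_jz^j$ solves $\mathsf a=Cz+C^2\mathsf a^2/(1-C\mathsf a)$. By the implicit function theorem, $a_j\le C_1^j$. We now set $\varepsilon=e^{-(\Omega+8\iota)\tau_k}$. For large $k$ the series converges and defines a solution, analytic in $(x,p)$, up to $t_k=1/\log k$. Moreover,
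\[
\|\phi-\varepsilon\phi_1\|_{L^\infty}\le Ce^{-10\iota\tau_k}.
\]

{\bf Lower bound.} Split $L^2(\T^d)$ into the spectral subspace of $\mathcal M$ with real part $\Omega$ and the complementary one. There are equivalent Hilbert norms such that $\re(\mathcal M\phi,\phi)\ge(\Omega-\iota/2)|\phi|^2$ on the first subspace and $\re(\mathcal M\phi,\phi)\le(\Omega-3\iota/2)|\phi|^2$ on the second. Let $\phi_\pm$ be the two components of $\hat\phi_1(1)$, and let $Y=|\phi_+|^2-|\phi_-|^2$. Then $Y(0)>0$, and for large $k$,
\[
Y'\ge2(\Omega-\iota)Y+(\iota-C/\log k)(|\phi_+|^2+|\phi_-|^2)\ge2(\Omega-\iota)Y .
\]
Hence $\|f^k(t_k)-\bar f(t_k)\|_{L^2}\ge C^{-1}e^{-9\iota\tau_k}$. On the other hand,
\[
\|f^k(0)-f_*\|_{G^s}\le C\varepsilon e^{Ck^{1/s}}\le e^{-\Omega\tau_k}
\]
for large $k$. Since $9\iota<\theta\Omega$, the theorem follows.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop.slow}}

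We use the following theorem of Saal \cite{Saa90}, which builds on work of Christ \cite{Chr85}.

\smallskip
\emph{Let $\mathbb G$ be a connected, simply connected nilpotent Lie group, and let $\mathsf c:\R\to\mathbb G$ be an analytic curve such that $\mathsf c(0)$ is the identity. Then the operator $\mathsf H_1$ is bounded on $L^2(\mathbb G)$, where}
\[
\mathsf H_\rho\Psi(x)=\mathrm{p.v.}\int_{-\rho}^{\rho}\Psi(\mathsf c(\sigma)x)\,\frac{d\sigma}\sigma .
\]

The statement in \cite{Saa90} uses right translations, and inversion in $\mathbb G$ gives this form. It extends to functions with values in a Hilbert space by expansion in an orthonormal basis. The next lemma combines it with transference \cite{CoWe76} and with the lifting to a free nilpotent group, an idea used in \cite{CNSW99}.

\begin{lemma}\label{lem.transfer}
Let $Y_1,\dots,Y_M$ be bounded skew-adjoint operators on a Hilbert space. Assume that they and their iterated commutators of length at most $M(M+1)$ have norm at most $\Xi$. Let $\UU$ solve
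\begin{equation}\label{defU}
\UU'(\sigma)=\sum_{j=1}^M\sigma^{j-1}Y_j\,\UU(\sigma),\qquad\UU(0)=1 .
\end{equation}
Then, for $0<\rho\le1$,
\[
\NN{\mathrm{p.v.}\int_{-\rho}^\rho\UU(\sigma)\frac{d\sigma}\sigma}\le C_M(1+\Xi\rho^{M+1}).
\]
\end{lemma}

\begin{proof}
Grade the free real Lie algebra on $e_1,\dots,e_M$ by $\deg e_j=j$. Let $\mathfrak g$ be its quotient by the terms of degree greater than $M$. Let $\mathbb G$ be the corresponding group, with dilations $\delta_\rho$. The solution of $\mathsf c'\mathsf c^{-1}=\sum\sigma^{j-1}e_j$ starting at the identity is a polynomial curve, and $\mathsf c(\rho\sigma)=\delta_\rho\mathsf c(\sigma)$. By scaling, all $\mathsf H_\rho$ have the same finite norm.

Represent $y\in\mathfrak g$ by a Lie polynomial of degree at most $M$, and let $\hat y$ be obtained by substituting $Y_j$ for $e_j$. Then $\pi(\exp y):=e^{\hat y}$ is unitary. Fix a real $\phi\in C_c^\infty(\mathbb G)$ with $\|\phi\|_{L^2}=1$. Let $\phi_\rho$ be its $L^2$-normalized dilate, supported in $\delta_\rho(\operatorname{supp}\phi)$. We claim that
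\begin{equation}\label{approx}
\|\pi(\mathsf c(\sigma)x)-\UU(\sigma)\pi(x)\|\le C_M\Xi\rho^M|\sigma|\qquad\text{for }|\sigma|\le\rho,\ x\in\operatorname{supp}\phi_\rho .
\end{equation}

Let $y(\sigma)=\log(\mathsf c(\sigma)x)$. The components of degree $l$ of $y$ and $y'$ are $O(\rho^l)$ and $O(\rho^{l-1})$. In $\mathfrak g$ we have $\sum_{k<M}(\operatorname{ad}y)^ky'/(k+1)!=\sum\sigma^{j-1}e_j$. Since $e^{\theta\hat y}$ is unitary, Taylor's formula gives
\[
(e^{\hat y})'e^{-\hat y}=\int_0^1e^{\theta\hat y}\hat y'e^{-\theta\hat y}d\theta=\sum_{k<M}\frac{(\operatorname{ad}\hat y)^k\hat y'}{(k+1)!}+O\big(\|(\operatorname{ad}\hat y)^M\hat y'\|\big).
\]
The terms of degree at most $M$ add up to $\sum\sigma^{j-1}Y_j$. All others, including those in the remainder, are commutators of degree between $M+1$ and $M(M+1)$ with coefficients $O(\rho^M)$. Duhamel's formula proves \eqref{approx}.

For a unit vector $v$, the function $\Psi_v(x)=\phi_\rho(x)\pi(x)^*v$ has $L^2$ norm one. By \eqref{approx},
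\[
\langle\Psi_v,\mathsf H_\rho\Psi_{v'}\rangle=\mathrm{p.v.}\int_{-\rho}^\rho\mathsf k(\sigma/\rho)\langle\UU(\sigma)v,v'\rangle\frac{d\sigma}\sigma+O(\Xi\rho^{M+1}),
\]
where $\mathsf k(\sigma)=\int\phi(x)\phi(\mathsf c(\sigma)x)dx=1+O(|\sigma|)$. Replacing $\mathsf k$ by $1$ causes a bounded error.
\end{proof}

We also need the standard calculus of oscillatory integral operators \cite{AsFu78,Zwo12}. Let $\hat n$ now denote the unitary semiclassical Fourier transform, and let
\[
I(\phi,a)n(z)=(2\pi h)^{-(1+d)/2}\int e^{i\phi(z,\zeta)/h}a(z,\zeta)\hat n(\zeta)\,d\zeta .
\]
A \emph{symbol} is a function of $(z,\zeta)$ which is bounded together with its derivatives. We write $H^w$ for the semiclassical Weyl quantization of a symbol $H$. Suppose that $a$ and $\phi-z\cdot\zeta$ are symbols, that $\phi$ is real, and that $|\pa_z\pa_\zeta\phi-\mathrm{Id}|\le\frac12$. Then, in the operator norm on $L^2$,
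\begin{gather}
\|I(\phi,a)\|\le C\sup|a|+O(h^{1/2}),\label{AF}\\
H^wI(\phi,a)=I\big(\phi,H(z,\na_z\phi)a\big)+O(h).\label{comp}
\end{gather}
Estimate \eqref{AF} is the $L^2$ theorem of Asada and Fujiwara after rescaling $z$ and $\zeta$ by $h^{1/2}$. Its constant $C$ does not depend on $a$. Furthermore $I(z\cdot\zeta,a)=a^w+O(h)$, and $\frac ih[H_1^w,H_2^w]$ is the quantization of a symbol, uniformly in $h$.

Each bound below involves finitely many derivatives, and their number depends only on $d$ and $N$. This determines $K$. The constants in $O(\cdot)$ may depend on $C^K$ norms, while $C$ depends only on $N$ and $L$.

Recall that $u_0=4\pi\epsilon_0$. Let $\chi_0(\zeta)$ be a fixed cutoff which equals $1$ for $|\zeta-(0,\omega)|\le r_0$ and vanishes for $|\zeta-(0,\omega)|\ge2r_0$. For functions $b_1,b_2$ of $(z,p)$, let
\[
\mathcal A_\sigma(b_1,b_2)n=\int_{\T^d}b_2\,e^{-\sigma X}\big(b_1\chi_0(-ih\pa_z)n\big)\,dp .
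\]
Here $e^{-\sigma X}$ is composition with the flow $\Phi_{-\sigma}$ of the divergence-free field $X$. It is unitary.

\begin{lemma}\label{lem.expand}
Let $r_0$ be small, $\mu$ large, and $h$ as in Proposition \ref{prop.slow}. Assume that $b_1$ or $b_2$ is supported in $\{|\omega\cdot u|\le u_0/2\}$. Then, for $h\le|\sigma|\le\mu^{-1/2}$,
\[
\mathcal A_\sigma(b_1,b_2)=\frac h{|\sigma|}\int\UU_y(\sigma)\mathcal B_y\,dy+\frac{h^2}{\sigma^2}\mathcal E_\sigma+O(h),
\]
where $y$ ranges over a set of measure at most $C$, and
\[
\|\mathcal B_y\|+\|\mathcal E_\sigma\|\le C[b_1][b_2]+O(h^{1/2}).
\]
The operator $\mathcal B_y$ is the quantization of a symbol which depends on $b_1,b_2$ only through their product. The family $\UU_y$ does not depend on $b_1,b_2$. It solves \eqref{defU} with $M=2N$ and $Y_j=\frac ihH_j^w$, where the $H_j$ are real symbols.
\end{lemma}

\begin{proof}
The $z$-component of $\Phi_{-\sigma}(z,p)$ is $(t-\sigma,x-\sigma v(\sigma,z,p))$, where $v$ has bounded derivatives and $v(0,z,p)=u(p)$. Hence $\mathcal A_\sigma=I(z\cdot\zeta,a)$ with
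\begin{equation}\label{symbol}
a=\chi_0(\zeta)\int_{\T^d}e^{-i\sigma(\tau+v\cdot\xi)/h}\,b_2\,(b_1\circ\Phi_{-\sigma})\,dp .
\end{equation}
For large $\mu$, the integrand is supported in $\{|\omega\cdot u|\le\frac34u_0\}$.

Let $p$ be a critical point of $\omega\cdot u$ in this set. Then $\omega_i\cos(2\pi p_i)=0$ for all $i$, so
\[
\sum_i|\omega_iu_i(p)|=u_0\sum_i|\omega_i|\ge u_0>|\omega\cdot u(p)| .
\]
Thus the numbers $\omega_iu_i(p)$ take both signs. The Hessian of $\omega\cdot u$ is diagonal with entries $-4\pi^2\omega_iu_i(p)$. So there are two coordinates $p_i,p_j$ in which $p$ is a nondegenerate saddle.

By compactness in $(\omega,p)$, we can split \eqref{symbol} by a finite partition of unity in $p$, with uniform bounds, into pieces of two kinds. On a piece of the first kind, $|\na_p(v\cdot\xi)|$ is bounded below. Integration by parts shows that this piece is $h^2\sigma^{-2}$ times a symbol of size at most $C[b_1][b_2]$. By \eqref{AF}, it can be included in $\mathcal E_\sigma$.

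On a piece of the second kind, the Morse lemma with parameters replaces $(p_i,p_j)$ by coordinates $(\tilde p_1,\tilde p_2)$ in which
\[
\tau+v\cdot\xi=\varphi(\sigma,z,\zeta,p')+\tilde p_1\tilde p_2 .
\]
Here $p'$ denotes the other $d-2$ coordinates. The parameter $y$ consists of $p'$ and the index of the piece. For compactly supported $\mathsf a$ and $|\varkappa|\ge1$,
\[
\int e^{-i\varkappa\tilde p_1\tilde p_2}\mathsf a(\tilde p)\,d\tilde p=\frac{2\pi}{|\varkappa|}\mathsf a(0)+O\big(\varkappa^{-2}\|\mathsf a\|_{C^5}\big).
\]
This formula may be differentiated with respect to parameters in $\mathsf a$. We use it with $\varkappa=\sigma/h$. For fixed $y$, the piece then contributes
\[
\frac h{|\sigma|}I(\phi_\sigma,a_0(\sigma))+\frac{h^2}{\sigma^2}I(\phi_\sigma,a_1),\qquad\phi_\sigma=z\cdot\zeta-\sigma\varphi .
\]
Both $a_0$ and $a_1$ are symbols of size at most $C[b_1][b_2]$. The symbol $a_0$ is smooth across $\sigma=0$, and $a_0(0)$ depends only on $b_1b_2$. We cut off $\varphi$ in $\zeta$ outside the support of $\chi_0$, so that it becomes a symbol. By \eqref{AF}, the second term can be included in $\mathcal E_\sigma$.

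It remains to identify $\mathcal S(\sigma)=I(\phi_\sigma,a_0(\sigma))$. For small $\sigma$, the map $\zeta\mapsto\na_z\phi_\sigma$ is a global diffeomorphism. So the relation $H(\sigma,z,\na_z\phi_\sigma)=\pa_\sigma\phi_\sigma$ defines a real symbol $H(\sigma)$. By \eqref{comp},
\[
\mathcal S'=\frac ihH(\sigma)^w\mathcal S+O(1).
\]
We expand $H(\sigma)=\sum_{j=1}^{2N}\sigma^{j-1}H_j+O(\sigma^{2N})$. The remainder contributes $O(1)$, because $\sigma^{2N}\le\mu^{-N}\le2h$. Duhamel's formula gives $\mathcal S(\sigma)=\UU_y(\sigma)\mathcal S(0)+O(|\sigma|)$. We set $\mathcal B_y=a_0(0)^w=\mathcal S(0)+O(h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.slow}]
By a partition of unity in $p$, it suffices to treat two cases.

{\bf Case 1:} $b$ is supported in $\{|\omega\cdot u|\ge u_0/4\}$. For small $r_0$ we have $|\tau+u\cdot\xi|\ge u_0/8$ on this set when $\zeta\in\operatorname{supp}\hat n$. Define $n^\flat(z,p)$ there by dividing $\hat n$ by $\tau+u(p)\cdot\xi$. Then $(\pa_t+u\cdot\na_x)n^\flat=\frac ihn$ and $\|n^\flat\|+\|\na_pn^\flat\|\le C\NN n$. Hence $\frac ihbn=X(bn^\flat)+O(\NN n)$. Since $\|(\mu\pm X)^{-1}X\|\le1$, we obtain
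\[
\NN{h^{-1}(\mu\pm X)^{-1}(bn)}\le\big(C\sup|b|+O(\mu^{-1})\big)\NN n .
\]
This implies \eqref{smoothing}, because $h\le1/\mu$. Applied to $\m_hn$, it also implies \eqref{hermitian}.

{\bf Case 2:} $b$ is supported in $\{|\omega\cdot u|\le u_0/2\}$. Since $X$ is skew-adjoint,
\[
\NN{(\mu\pm X)^{-1}(bn)}^2=\frac1\mu\re\langle(\mu+X)^{-1}(bn),bn\rangle=\frac1\mu\re\int_0^\infty e^{-\mu\sigma}\langle\mathcal A_\sigma(b,b)n,n\rangle\,d\sigma .
\]
We have $\|\mathcal A_\sigma\|\le C_b$ for all $\sigma$. By Lemma \ref{lem.expand}, $\|\mathcal A_\sigma\|\le C_bh/\sigma$ for $h\le\sigma\le\mu^{-1/2}$. The integral is therefore at most $C_b(h\ell+e^{-\sqrt\mu})\NN n^2$. As $h\ge\frac12\mu^{-N}$, this proves \eqref{smoothing}.

Twice the real part in \eqref{hermitian} equals
\[
\frac ih\int_0^\infty e^{-\mu\sigma}\Big\langle\big(\mathcal A_\sigma(b,1)\m_h-\m_h\mathcal A_{-\sigma}(1,b)\big)n,n\Big\rangle\,d\sigma .
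\]
The range $\sigma\le h$ contributes at most $2\sup|b|\sup|\m|\NN n^2$. The range $\sigma\ge\mu^{-1/2}$ contributes $o(1)\NN n^2$. In between we insert Lemma \ref{lem.expand}. The terms with $\mathcal E_{\pm\sigma}$ contribute at most $(C[b]\sup|\m|+o(1))\NN n^2$, and the terms $O(h)$ contribute $o(1)\NN n^2$.

The two main terms contain the same $\UU_y$ and $\mathcal B_y$. Since $[\m_h,Y_j]=O(1)$ and $[\m_h,\mathcal B_y]=O(h)$, we have $[\m_h,\UU_y(-\sigma)\mathcal B_y]=O(\sigma)$. Up to a further error $o(1)\NN n^2$, what remains is
\[
i\int\Big\langle\Big(\int_{h\le|\sigma|\le\mu^{-1/2}}e^{-\mu|\sigma|}\,\UU_y(\sigma)\frac{d\sigma}\sigma\Big)\mathcal B_y\m_hn,n\Big\rangle\,dy .
\]
Lemma \ref{lem.transfer} applies with $M=2N$ and $\Xi=C/h$, and $\Xi\rho^{M+1}\le C$ for $\rho\le\mu^{-1/2}$. Hence the integrals of $\UU_y(\sigma)/\sigma$ over $\{h\le|\sigma|\le\rho\}$ are bounded by $C$ for all such $\rho$. Writing $e^{-\mu|\sigma|}=\int_{|\sigma|}^\infty\mu e^{-\mu\rho}d\rho$, we see that the inner integral above is bounded by $C$ as well. The bound for $\mathcal B_y$ now gives \eqref{hermitian}.
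\end{proof}

\end{document}
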